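\documentclass[12pt,reqno,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sH}{s_{\mathcal H}}
\newcommand{\proj}{\mathrm{proj}_x}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\dim_{\mathrm B}}

\begin{document}
\title[Overlapping triangular carpets]{Overlapping triangular carpets via the
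Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolossv\'ary and Simon gave conditions under which overlaps do not lower the
Hausdorff or the box dimension of a triangular Gatzouras--Lalley-type carpet.
We give a short proof of their theorems. Both lower bounds follow from one
$L^2$ estimate of C\'ordoba type, and the only substantial outside input is
the dimension formula for self-similar measures on the line. The
Ledrappier--Young formula, conditional measures, homogeneous subsystems and
renewal theory are not needed. The proof works under weaker entropy
inequalities, and it also gives the box dimension when overlaps between
columns and overlaps inside columns occur together.
\end{abstract}

\maketitle

\section{Informal introduction}

A Gatzouras--Lalley carpet \cite{GL} is generated by affine maps which send
the unit square to flat rectangles stacked in columns. Shearing each rectangle
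vertically produces a triangular Gatzouras--Lalley-type (TGL) carpet. Two
kinds of overlap can now be introduced: columns can slide over one another,
and parallelograms of the same column can cross.

Kolossv\'ary and Simon \cite{KS} proved that the dimension formulas of
\cite{GL} survive if the columns are exponentially separated, the crossings
are transversal, and the parallelograms are thin enough. Their theorem on the
Hausdorff dimension permits both kinds of overlap at once. Their theorem on
the box dimension permits either kind, but not both. We obtain the two
theorems, and the missing case, from one elementary estimate.

\subsection{How the overlaps are handled}

For the Hausdorff dimension, \cite{KS} starts from the Ledrappier--Young
formula of B\'ar\'any and K\"aenm\"aki \cite{BK} and shows that the
conditional measures on the fibres of the coding map are point masses. For the
box dimension it passes to homogeneous subsystems and uses Lalley's renewal
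theorem \cite{Lalley} to subtract the boxes that are counted twice. We proceed
as follows.
\begin{itemize}
\item We keep only the typical parallelograms of level $n$, and measure the
subsets of each column by the product of a fractal measure on the $x$-axis
and length on the $y$-axis.
\item By transversality, the intersections of a parallelogram with the others
in its column have total measure at most $e^{o(n)}$ times the typical height.
By Cauchy--Schwarz, any set which meets many parallelograms substantially
then needs many squares to cover it. This is Proposition~\ref{prop:key}.
\item One choice of the measure on the $x$-axis gives the Hausdorff dimension,
and another gives the box dimension.
\end{itemize}
The upper bounds are proved by direct covers, so the theorem of \cite{GL} is
not used either.

The $L^2$ argument is C\'ordoba's \cite{Cordoba}, from the planar Kakeya
problem. The passage from an estimate at one scale to Hausdorff dimension is
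also standard there, see \cite{Wolff}. K\"aenm\"aki and Shmerkin \cite{KaSh}
applied the argument to typical cylinders of overlapping self-affine sets and
obtained their box dimension. They work with area, and require projections of
positive length. Sorting intersecting pairs by their common prefix is done in
\cite[Section~7.2]{KS}. What we add is the choice of product measures, one for
each column. It permits a fractal projection and overlapping columns, and it
treats the two dimensions together.

\section{Formal introduction}

\subsection{The carpets}
Let $R=[0,1]^2$ and $[N]=\{1,\dots,N\}$, and let $\proj$ be the projection to
the $x$-axis. We consider an iterated function system (IFS) of the form
\[
f_i(x,y)=(b_ix+t_{i,1},\ d_ix+a_iy+t_{i,2}),\qquad 0<a_i<b_i<1,\quad i\in[N],
\]
with $f_i(R)\subset R$, and its attractor $\Lambda=\bigcup_if_i(\Lambda)$.

\begin{definition}
The set $\Lambda$ is a \emph{shifted TGL carpet} if we are given a surjection
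$\phi:[N]\to[M]$ with $M\ge2$, and an IFS $\HH=\{h_j(x)=r_jx+u_j\}_{j\in[M]}$
with $\sum_jr_j\le1$, such that the first coordinate of $f_i(x,y)$ is
$h_{\phi(i)}(x)$. It is a \emph{TGL carpet} if, moreover, the intervals
$h_j((0,1))$ are disjoint.
\end{definition}

This includes the carpets of \cite{KS}, where it is also assumed that the
heights in each column add up to at most $1$ and that $\HH$ is normalised.

For a word $w=w_1\dots w_n\in[N]^n$, let $w|k$ be its prefix of length $k$,
and put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $R_w=f_w(R)$. We write
$a_w=a_{w_1}\cdots a_{w_n}$, and likewise for the other contraction ratios and
for probabilities. The \emph{column} of $w$ is
$\omega=\phi(w):=\phi(w_1)\dots\phi(w_n)$. The parallelogram $R_w$ has
vertical sides of length $a_w$, and it projects onto
$I_\omega:=h_\omega([0,1])$, an interval of length $r_\omega=b_w$.

The slope $\gamma_w$ of the other two sides satisfies
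$\gamma_{iw}=(d_i+a_i\gamma_w)/b_i$. By induction,
$|\gamma_w|\le K_0:=\max_i|d_i|/(b_i-a_i)$. Hence, for every interval $J$,
\begin{equation}\label{eq:diam}
\operatorname{diam}\big(R_w\cap(J\times\R)\big)\le a_w+(1+K_0)|J|.
\end{equation}

\subsection{Earlier work on planar carpets}
The dimensions of carpets on a regular grid were found by Bedford
\cite{Bedford} and McMullen \cite{McMullen}. Gatzouras and Lalley \cite{GL}
and Bara\'nski \cite{Bar07} allowed unequal ratios, and Bara\'nski
\cite{Bar08} treated triangular matrices without overlaps. Overlapping columns
were studied for diagonal matrices by Fraser and Shmerkin \cite{FS} and by
Pardo-Sim\'on \cite{Pardo}, using Hochman's theorem \cite{Hochman}. The
transversality condition of \cite{KS} comes from B\'ar\'any, Rams and Simon
\cite{BRS}.

Among later results on overlaps, those in \cite{BD,ZFeng,Rapaport} concern
diagonal matrices. Hochman and Rapaport \cite[Theorem~1.7]{HR} treat
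triangular matrices, but assume that the projection of the measure $\nu$ to
the $x$-axis has dimension $\min\{1,\dim\nu\}$, which usually fails for
carpets. We know of no earlier proof of the theorems of \cite{KS} other than
the original one.

\subsection{Separation conditions}

\begin{definition}\label{def:sep}
Write $A^\circ$ for the interior of a set $A$.
\begin{itemize}
\item The \emph{columns satisfy the rectangular open set condition (ROSC)} if
$R_i^\circ\cap R_k^\circ=\emptyset$ whenever $i\ne k$ and $\phi(i)=\phi(k)$.
\item \emph{Transversality} holds if there is a constant $K_1$ such that
\[
|\proj(R_w^\circ\cap R_v^\circ)|\le K_1\max\{a_w,a_v\}
\]
for all words $w,v$ with $\phi(w)=\phi(v)$ and $w_1\ne v_1$.
\item $\HH$ satisfies \emph{Hochman's exponential separation condition (HESC)}
if there is $c>0$ such that, for infinitely many $n$, we have
$|h_\omega(0)-h_{\omega'}(0)|\ge c^n$ for all distinct
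$\omega,\omega'\in[M]^n$ with $r_\omega=r_{\omega'}$.
\end{itemize}
\end{definition}

Every TGL carpet satisfies HESC, with $c=\min_jr_j$.

\section{Main results}

Throughout, $\Lambda$ is a shifted TGL carpet.

\subsection{Hausdorff dimension}
Let $\PP$ be the set of probability vectors on $[N]$, and $\PP_0$ the set of
strictly positive ones. A vector $\pp\in\PP$ determines the column weights
$q_j=\sum_{\phi(i)=j}p_i$, the self-affine measure
$\nu_\pp=\sum_ip_i(f_i)_*\nu_\pp$, and the Lyapunov exponents
\[
\chi_1=-\sum_ip_i\log b_i=-\sum_jq_j\log r_j
\quad<\quad \chi_2=-\sum_ip_i\log a_i .
\]
With the entropy $H(\pp)=-\sum_ip_i\log p_i$, put
\[
D_x(\pp)=\frac{H(\qq)}{\chi_1},\qquad
D_y(\pp)=\frac{H(\pp)-H(\qq)}{\chi_2},\qquad D=D_x+D_y .
\]
These functions are non-negative and continuous on $\PP$. Let
$\alpha^*=\max_{\PP}D$.

\begin{theorem}[Upper bound]\label{thm:Hupper}
We have $\dimH\Lambda\le\alpha^*$, and each $\nu_\pp$ gives full measure to a
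set of Hausdorff dimension at most $D(\pp)$. All maximisers of $D$ belong to
$\PP_0$.
\end{theorem}

\begin{theorem}\label{thm:H}
Let $\pp\in\PP_0$. Suppose that $\HH$ satisfies HESC and that either
\begin{enumerate}[(i)]
\item the columns satisfy the ROSC, or
\item transversality holds and
\begin{equation}\label{eq:condH}
H(\pp)-H(\qq)\le D_x(\pp)\,(\chi_2-\chi_1).
\end{equation}
\end{enumerate}
Then $\dimH E\ge D(\pp)$ for every Borel set $E$ with $\nu_\pp(E)>0$.
Consequently $\dimH\nu_\pp=D(\pp)$.
\end{theorem}

The two theorems immediately give the dimension of the set.

\begin{corollary}\label{cor:H}
If the hypotheses of Theorem~\ref{thm:H} hold for a maximiser of $D$, then
$\dimH\Lambda=\alpha^*$.
\end{corollary}

\subsection{Box dimension}
Let $\sH$ be the upper box dimension of the attractor
$\Lambda_\HH=\proj\Lambda$ of $\HH$. Define $s$ and $\widetilde\pp\in\PP_0$ by
\begin{equation}\label{eq:s}
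\widetilde p_i=b_i^{\sH}a_i^{s-\sH},\qquad\sum_i\widetilde p_i=1 .
\end{equation}

\begin{theorem}[Upper bound]\label{thm:Bupper}
We have $\overline{\dim}_{\mathrm B}\Lambda\le s$.
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose that $\HH$ satisfies HESC and that either
\begin{enumerate}[(i)]
\item the columns satisfy the ROSC, or
\item transversality holds and, for $\pp=\widetilde\pp$,
\begin{equation}\label{eq:condB}
H(\pp)-H(\qq)\le\sH\,(\chi_2-\chi_1).
\end{equation}
\end{enumerate}
Then $\dimB\Lambda=s$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:H}, Corollary~\ref{cor:H} and Theorem~\ref{thm:B} contain
Theorem~3.2, Corollary~3.3 and Theorem~3.7 of \cite{KS}, respectively. Indeed,
let $N_j=\#\phi^{-1}(j)$. The inequality assumed in \cite[Theorem~3.2]{KS}
rearranges to
\[
\sum_jq_j\log N_j<D_x(\pp)(\chi_2-\chi_1),
\]
and its left-hand side is at least $H(\pp)-H(\qq)$. In
\cite[Theorem~3.7(ii)]{KS}, inequality \eqref{eq:condB} is required to be
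strict and the columns are not allowed to overlap.
\end{remark}

\section{Preliminaries}

\subsection{Symbolic notation}
Let $\Sigma=[N]^\N$, and let $[w]$ be the set of sequences which begin with
$w$. Define $\Pi(\ii)=\lim_nf_{\ii|n}(0,0)$ and $\pi=\proj\circ\Pi$. For
$\mu_\pp=\pp^\N$ we have $\nu_\pp=\Pi_*\mu_\pp$. The projected measure
$\nu_\qq:=\pi_*\mu_\pp$ is self-similar:
\begin{equation}\label{eq:selfsim}
\nu_\qq=\sum_{\omega\in[M]^n}q_\omega\,(h_\omega)_*\nu_\qq
\qquad\text{for every }n.
\end{equation}
We write $\NN_\delta(B)$ for the least number of closed axis-parallel squares
of side $\delta$ which cover $B$.

\subsection{Hochman's theorem}
The following is \cite[Theorem~1.1]{Hochman}, combined with the exact
dimensionality of self-similar measures \cite[Theorem~2.8]{FH}.

\begin{theorem}[Hochman; Feng--Hu]\label{thm:Hochman}
If $\HH$ satisfies HESC and $\qq$ is a strictly positive probability vector,
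then for $\nu_\qq$-almost every $x$,
\[
\lim_{r\to0}\frac{\log\nu_\qq([x-r,x+r])}{\log r}
=\min\Big\{1,\frac{H(\qq)}{\chi_1}\Big\}.
\]
\end{theorem}

For us the limit is $D_x(\pp)$, because
$H(\qq)-\chi_1\le\log\sum_jr_j\le0$ by Jensen's inequality.

\begin{remark}
Apart from textbook facts, this is the only result we quote. It is also used
in \cite{KS}, and Theorem~\ref{thm:H} reduces to Hochman's formula when $N=M$
and $d_i=t_{i,2}=0$. HESC enters only through Theorem~\ref{thm:Hochman}. The
recent preprints \cite{KK,OpenAI} would therefore allow it to be replaced by
the absence of exact overlaps in $\HH$. We do not rely on them.
\end{remark}

\subsection{Typical parallelograms}\label{sec:typical}
Assume HESC, fix $\pp\in\PP_0$, and abbreviate $D_x=D_x(\pp)>0$. The typical
width and height at level $n$ are
\[
\rho=e^{-n\chi_1}\quad\text{and}\quad\delta=\delta_n=e^{-n\chi_2}.
\]
We write $X\lesssim Y$ if $X\le e^{o(n)}Y$ as $n\to\infty$, and $X\approx Y$
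if $X\lesssim Y\lesssim X$. The $o(n)$ may depend on objects fixed before $n$,
but it is uniform in the words, indices, intervals and sets considered at
level $n$.

\begin{lemma}\label{lem:regular}
Every Borel subset of $\Sigma$ of positive $\mu_\pp$-measure contains a
compact set $G$ with $\mu_\pp(G)>0$ and the following properties. Uniformly in
$\ii\in G$ and $0\le k\le n$,
\begin{equation}\label{eq:typ}
p_{\ii|k}\approx e^{-kH(\pp)},\quad q_{\phi(\ii|k)}\approx e^{-kH(\qq)},\quad
b_{\ii|k}\approx e^{-k\chi_1},\quad a_{\ii|k}\approx e^{-k\chi_2}.
\end{equation}
Moreover, for each $\varepsilon\in(0,D_x)$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:frost}
\nu_\qq(J)\le C_\varepsilon|J|^{D_x-\varepsilon}
\quad\text{for every interval $J$ which meets }\pi(G).
\end{equation}
\end{lemma}

\begin{proof}
By the strong law of large numbers, $-\frac1k\log p_{\ii|k}\to H(\pp)$ almost
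surely, and similarly for the other three products. By
Theorem~\ref{thm:Hochman},
\[
-\tfrac1k\log\nu_\qq\big([\pi(\ii)-e^{-k},\pi(\ii)+e^{-k}]\big)\to D_x
\]
almost surely. Egorov's theorem and inner regularity give a compact subset $G$
of positive measure on which all five limits are uniform. An error $o(k)$ is
$o(n)$ uniformly in $k\le n$, which proves \eqref{eq:typ}. The fifth limit
gives \eqref{eq:frost} for short intervals, and enlarging $C_\varepsilon$
gives it for the rest.
\end{proof}

We call such a set $G$ \emph{regular} for $\pp$, and associate with it
\[
F=\pi(G),\qquad W_n=\{\ii|n:\ii\in G\},\qquad\Omega_n=\phi(W_n).
\]
By \eqref{eq:typ}, and since $\varepsilon$ in \eqref{eq:frost} is arbitrary,
\begin{align}
q_\omega&\approx\rho^{D_x}&&\text{for }\omega\in\Omega_n,\label{eq:q}\\
\nu_\qq(J)&\lesssim|J|^{D_x}
&&\text{for intervals $J$ which meet $F$ and have }|J|\ge\delta.\label{eq:J}
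\end{align}
Each $w\in W_n$ has $p_w\approx e^{-nH(\pp)}$, so $\#W_n\lesssim e^{nH(\pp)}$.
Now fix $w\in W_n$ and $0\le k\le n$. The words $v\in[N]^n$ with
$\phi(v)=\phi(w)$ and $v|k=w|k$ have total probability
\[
p_{w|k}\,q_{\phi(w)}/q_{\phi(w|k)}\approx e^{-kH(\pp)-(n-k)H(\qq)}.
\]
Dividing by $e^{-nH(\pp)}$, we get
\begin{equation}\label{eq:count}
\#\{v\in W_n:\phi(v)=\phi(w),\ v|k=w|k\}\lesssim e^{(n-k)(H(\pp)-H(\qq))}.
\end{equation}

\section{Upper bound for the Hausdorff dimension}

We cover by approximate squares and count them by their digit frequencies.
These ideas go back to \cite{McMullen}; for related arguments see
\cite{Bar07,DS,Kol}. No separation is assumed in this section.

\begin{proof}[Proof of Theorem~\ref{thm:Hupper}]
For a non-empty word $w$, let $D_x(w)$, $D_y(w)$ and $D(w)$ be the values of
these functions at the vector $\pp$ of letter frequencies of $w$. The first
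depends only on $\omega=\phi(w)$, so we also write it as $D_x(\omega)$. For
this $\pp$ we have the identities $r_\omega^{D_x(\omega)}=q_\omega$ and
$a_w^{D_y(w)}=p_w/q_\omega$. Thus each frequency vector contributes at most
$1$ to either of the following sums, and
\begin{equation}\label{eq:types}
\sum_{\omega\in[M]^m}r_\omega^{D_x(\omega)}\le(m+1)^M,\qquad
\sum_{w:\,\phi(w)=\omega'}a_w^{D_y(w)}\le(n+1)^N\quad(\omega'\in[M]^n).
\end{equation}

Let $t>0$ and $\Sigma_t=\{\ii:\limsup_mD(\ii|m)<t\}$. We claim that
$\dimH\Pi(\Sigma_t)\le t$. This gives both dimension bounds, since
$\Sigma_t=\Sigma$ for $t>\alpha^*$, while $\mu_\pp(\Sigma_t)=1$ for $t>D(\pp)$
by the law of large numbers.

Put $a_{\min}=\min_ia_i$. Let $\mathcal C_m$ consist of the pairs $(\omega,w)$
such that $\omega\in[M]^m$, $\phi(w)$ is a non-empty prefix of $\omega$, and
\[
a_{\min}r_\omega\le a_w\le r_\omega,\qquad D_x(\omega)+D_y(w)<t.
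\]
By \eqref{eq:diam}, the set $Q(\omega,w)=R_w\cap(I_\omega\times\R)$ has
diameter at most $(2+K_0)r_\omega$. By \eqref{eq:types},
\[
\sum_{(\omega,w)\in\mathcal C_m}r_\omega^t
\le a_{\min}^{-t}\sum_{(\omega,w)\in\mathcal C_m}
r_\omega^{D_x(\omega)}a_w^{D_y(w)}
\le a_{\min}^{-t}(m+1)^{M+N+1}.
\]
As $r_\omega\le(\max_jr_j)^m$, the series
$\sum_m\sum_{\mathcal C_m}(\operatorname{diam}Q(\omega,w))^{t+\varepsilon}$
converges for every $\varepsilon>0$. So the claim follows if each point of
$\Pi(\Sigma_t)$ lies in some $Q(\omega,w)$ with $(\omega,w)\in\mathcal C_m$
for infinitely many $m$.

Given $\ii\in\Sigma_t$, let $n(m)$ be the least $n$ with
$a_{\ii|n}\le b_{\ii|m}$. Then $1\le n(m)\le m$ and $n(m)\to\infty$, so
\begin{align*}
\liminf_m\big(D_x(\ii|m)+D_y(\ii|n(m))\big)
&\le\liminf_mD_x(\ii|m)+\limsup_mD_y(\ii|m)\\
&\le\limsup_mD(\ii|m)<t.
\end{align*}
Hence $(\phi(\ii|m),\ii|n(m))\in\mathcal C_m$ for infinitely many $m$, and the
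corresponding sets $Q$ contain $\Pi(\ii)$. This proves the claim.

Finally, write $D=\chi_2^{-1}H(\pp)+(\chi_1^{-1}-\chi_2^{-1})H(\qq)$. Both
coefficients are positive and Lipschitz on $\PP$. If $p_i=0$, replace $\pp$ by
$(1-\theta)\pp+\theta\mathbf e_i$, where $\mathbf e_i$ is the $i$th unit
vector. The two entropies become at least
$(1-\theta)H(\pp)+\theta\log(1/\theta)$ and $(1-\theta)H(\qq)$. So $D$
increases for small $\theta>0$, and $\pp$ is not a maximiser.
\end{proof}

\section{Proof of Theorem~\ref{thm:H}}

We use the notation of Subsection~\ref{sec:typical}. The next proposition is
the source of both lower bounds.

\begin{prop}\label{prop:key}
Let $G$ be regular for $\pp$, and let $\tau>0$. Suppose that the columns
satisfy the ROSC, or that transversality holds and
\begin{equation}\label{eq:cond}
H(\pp)-H(\qq)\le\tau(\chi_2-\chi_1).
\end{equation}
For each $n$ and $w\in W_n$, let $\lambda_w$ be a finite Borel measure on
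$R_w$ whose projection $\eta_\omega=(\proj)_*\lambda_w$ depends only on the
column $\omega=\phi(w)$. Suppose that
$\eta=\sum_{\omega\in\Omega_n}\eta_\omega$ satisfies
\begin{equation}\label{eq:eta}
\eta(J)\lesssim(|J|/\rho)^\tau
\quad\text{for all intervals $J$ with }\delta\le|J|\le\rho.
\end{equation}
Then, uniformly in bounded Borel sets $B\subset\R^2$,
\begin{equation}\label{eq:key}
\Big(\sum_{w\in W_n}p_w\lambda_w(B)\Big)^2
\lesssim\NN_\delta(B)\,e^{-nH(\pp)}(\delta/\rho)^\tau .
\end{equation}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:H} assuming Proposition~\ref{prop:key}}
Let $\nu_\pp(E)>0$, and choose a regular set $G\subset\Pi^{-1}(E)$. Take
$\tau=D_x$, and let $\lambda_w$ be the restriction of $(f_w)_*\nu_\pp$ to
$F\times\R$. Then $\eta_\omega$ is the restriction of $(h_\omega)_*\nu_\qq$ to
$F$. By \eqref{eq:selfsim}, \eqref{eq:q} and \eqref{eq:J},
\[
\eta(J)\lesssim\rho^{-D_x}\nu_\qq(J\cap F)\lesssim(|J|/\rho)^{D_x}
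\qquad\text{if }|J|\ge\delta,
\]
so the proposition applies. We have
$e^{-nH(\pp)}(\delta/\rho)^{D_x}=\delta^{D(\pp)}$. Also, since
$\Pi(G)\subset F\times\R$,
\[
\mu_\pp(G\cap\Pi^{-1}B)
\le\sum_{w\in W_n}\mu_\pp\big([w]\cap\Pi^{-1}(B\cap(F\times\R))\big)
=\sum_{w\in W_n}p_w\lambda_w(B).
\]
Therefore
\begin{equation}\label{eq:onescale}
\mu_\pp(G\cap\Pi^{-1}B)^2\lesssim\NN_{\delta_n}(B)\,\delta_n^{D(\pp)}.
\end{equation}

Suppose that $\dimH E<t<D(\pp)$. For any $n_0$ we can cover $E$ by
axis-parallel squares with sides $\ell_j\in(0,\delta_{n_0}]$ such that
$\sum_j\ell_j^t\le1$. Let $B_n$ be the union of those with
$\delta_{n+1}<\ell_j\le\delta_n$. Then
$\NN_{\delta_n}(B_n)\le\delta_{n+1}^{-t}$, and \eqref{eq:onescale} gives
\[
0<\mu_\pp(G)\le\sum_{n\ge n_0}\mu_\pp(G\cap\Pi^{-1}B_n)
\le\sum_{n\ge n_0}e^{o(n)}\delta_n^{(D(\pp)-t)/2}.
\]
The $o(n)$ does not depend on the cover, so the right-hand side tends to $0$
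as $n_0\to\infty$. This contradiction shows that $\dimH E\ge D(\pp)$. With
Theorem~\ref{thm:Hupper}, we get $\dimH\nu_\pp=D(\pp)$. \qed

\subsection{Proof of Proposition~\ref{prop:key}}
Let $\mathcal L$ be Lebesgue measure on $\R$. For $\omega\in\Omega_n$ put
\[
m_\omega=\eta_\omega\times\mathcal L,\qquad
g_\omega=\sum_{w\in W_n,\ \phi(w)=\omega}\mathbf 1_{R_w}.
\]

\emph{Step 1: the second moment.} Let $w,v\in W_n$ have the same column
$\omega$, and let $J_{w,v}$ be the closure of
$\proj(R_w^\circ\cap R_v^\circ)$. By convexity it is an interval, possibly
empty. The length of the vertical section of $R_w\cap R_v$ is a continuous
function on $I_\omega$ which is at most $a_w$ and vanishes outside $J_{w,v}$.
Hence
\begin{equation}\label{eq:pair}
m_\omega(R_w\cap R_v)\lesssim\delta\,\eta(J_{w,v}).
\end{equation}
Let $k$ be the length of the longest common prefix of $w$ and $v$. If $k<n$,
we apply transversality to the two remaining suffixes and then the map
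$f_{w|k}$. By \eqref{eq:typ}, this gives
\[
|J_{w,v}|\le K_1b_{w|k}\frac{\max\{a_w,a_v\}}{a_{w|k}}
\lesssim e^{-k\chi_1-(n-k)\chi_2}=:L_k.
\]
If $k=n$, then $|J_{w,w}|=b_w\lesssim L_n$ as well. Thus $J_{w,v}$ is covered
by $e^{o(n)}$ intervals of length $L_k\in[\delta,\rho]$, and \eqref{eq:eta}
yields
\[
\eta(J_{w,v})\lesssim(L_k/\rho)^\tau=e^{-(n-k)\tau(\chi_2-\chi_1)}.
\]
We sum over $v$, using \eqref{eq:count} and \eqref{eq:cond}:
\[
\sum_{v\in W_n,\ \phi(v)=\omega}\eta(J_{w,v})
\lesssim\sum_{k=0}^ne^{(n-k)(H(\pp)-H(\qq)-\tau(\chi_2-\chi_1))}
\le n+1\lesssim1.
\]
If instead the columns satisfy the ROSC, then $J_{w,v}=\emptyset$ for
$v\ne w$. Only the term $k=n$ is present, and the sum is again $\lesssim1$. In
both cases \eqref{eq:pair} gives
\begin{equation}\label{eq:L2}
\sum_{\omega\in\Omega_n}\int g_\omega^2\,dm_\omega
\lesssim\delta\,\#W_n\lesssim\delta\,e^{nH(\pp)}.
\end{equation}

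\emph{Step 2: Cauchy--Schwarz.} Cover $B$ by $\NN_\delta(B)$ squares of side
$\delta$. Extend each of them by $\delta$ upwards and downwards, and let $U$
be the union of the resulting rectangles. By \eqref{eq:eta},
\begin{equation}\label{eq:U}
\sum_{\omega\in\Omega_n}m_\omega(U)=(\eta\times\mathcal L)(U)
\lesssim\NN_\delta(B)\,\delta\,(\delta/\rho)^\tau.
\end{equation}
Let $w\in W_n$. The vertical line through any point of $B\cap R_w$ meets
$U\cap R_w$ in a set of length at least $\min\{\delta,a_w\}\approx\delta$.
Integrating this length with respect to $\lambda_w$, we get
$\delta\lambda_w(B)\lesssim m_{\phi(w)}(U\cap R_w)$. We sum over $w$ and apply
the Cauchy--Schwarz inequality, followed by \eqref{eq:L2} and \eqref{eq:U}:
\begin{align*}
\Big(\delta\sum_{w\in W_n}\lambda_w(B)\Big)^2
\lesssim\Big(\sum_\omega\int_Ug_\omega\,dm_\omega\Big)^2
&\le\sum_\omega m_\omega(U)\cdot\sum_\omega\int g_\omega^2\,dm_\omega\\
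&\lesssim\NN_\delta(B)\,\delta^2(\delta/\rho)^\tau e^{nH(\pp)}.
\end{align*}
Since $p_w\approx e^{-nH(\pp)}$ for $w\in W_n$, this is \eqref{eq:key}. \qed

\section{Proof of the results on box dimension}

The upper bound comes from the usual cover, as in \cite{FW,Fraser}.

\begin{proof}[Proof of Theorem~\ref{thm:Bupper}]
Fix $\varepsilon>0$. For $0<r<1$, let $S$ be the set of words $w$ such that
$a_w\le r$ and no proper prefix of $w$ has this property. Their cylinders
partition $\Sigma$, so $\sum_{w\in S}\widetilde p_w=1$, and $a_w>a_{\min}r$
for $w\in S$. The projection of $f_w(\Lambda)$ is a copy of $\Lambda_\HH$
scaled by $b_w$. It is therefore covered by $O((b_w/a_w)^{\sH+\varepsilon})$
intervals of length $a_w$. By \eqref{eq:diam} and \eqref{eq:s},
\[
\NN_r(\Lambda)\le C\sum_{w\in S}(b_w/a_w)^{\sH+\varepsilon}
\le C\sum_{w\in S}\widetilde p_w\,a_w^{-s-\varepsilon}
\le C'r^{-s-\varepsilon},
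\]
where $C$ and $C'$ do not depend on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\tau$ solve $\sum_jr_j^\tau=1$, and choose $\pp'\in\PP_0$ with column
weights $q'_j=r_j^\tau$. Then $D_x(\pp')=\tau$, so $\sH\ge\tau$ by
Theorem~\ref{thm:Hochman}. The similarity dimension $\tau$ is always an upper
bound for $\sH$, hence $\tau=\sH$. Let $G'$ be regular for $\pp'$, put
$F'=\pi(G')$, and let $\lambda$ be the restriction of $\nu_{\pp'}$ to
$F'\times\R$. This is a non-zero measure on $\Lambda$.

Now let $\pp=\widetilde\pp$, let $G$ be regular for $\pp$, and take
$\lambda_w=(f_w)_*\lambda$. To check \eqref{eq:eta}, let
$\delta\le|J|\le\rho$ and $\omega\in\Omega_n$. By \eqref{eq:frost} for $G'$,
\[
\eta_\omega(J)=\nu_{\qq'}(F'\cap h_\omega^{-1}J)
\le C_\varepsilon(|J|/r_\omega)^{\tau-\varepsilon}
\]
for all small $\varepsilon>0$. As $r_\omega\approx\rho$ and
$|J|/r_\omega\ge\delta$, we get $\eta_\omega(J)\lesssim(|J|/\rho)^\tau$.

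It remains to bound the number $T$ of columns $\omega\in\Omega_n$ for which
$I_\omega$ meets $J$; the others have $\eta_\omega(J)=0$. These $I_\omega$ all
meet $F$, and they lie in one interval $J'$ with $\rho\le|J'|\lesssim\rho$. If
$T\ge1$, then \eqref{eq:selfsim}, \eqref{eq:q} and \eqref{eq:J} give
\[
T\rho^{D_x(\pp)}\lesssim\nu_\qq(J')\lesssim\rho^{D_x(\pp)}.
\]
So $T\lesssim1$, and \eqref{eq:eta} holds.

We apply Proposition~\ref{prop:key} with $B=\Lambda$. The sum on the left of
\eqref{eq:key} is at least $\mu_\pp(G)\lambda(\Lambda)>0$. By \eqref{eq:s},
$H(\pp)=\tau\chi_1+(s-\tau)\chi_2$, so the right-hand side of \eqref{eq:key}
equals $\NN_\delta(\Lambda)\delta^s$. Hence
$\delta_n^{-s}\lesssim\NN_{\delta_n}(\Lambda)$. Since $(\delta_n)$ is a
geometric sequence, $\underline{\dim}_{\mathrm B}\Lambda\ge s$, and
Theorem~\ref{thm:Bupper} completes the proof.
\end{proof}

\section{An example with both kinds of overlap}

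Let $(u_1,u_2,u_3,u_4)=\frac1{10}(0,\sqrt2,4,8)$ and $h_j(x)=x/5+u_j$. Put the
two maps
\[
f_1(x,y)=\Big(\frac x5,\frac{24x+y}{25}\Big),\qquad
f_2(x,y)=\Big(\frac x5,\frac{24(1-x)+y}{25}\Big)
\]
in the first column, and the single map $(h_j(x),y/25)$ in column $j=2,3,4$.
The first two columns overlap, and $R_1$ crosses $R_2$. Thus
\cite[Theorem~3.7]{KS} does not apply.

For distinct $\omega,\omega'\in[4]^n$ we have
$2\cdot5^n(h_\omega(0)-h_{\omega'}(0))=k+\ell\sqrt2$ with integers
$k,\ell=O(5^n)$. They are not both zero, by uniqueness of expansions in base
$5$. So $|k^2-2\ell^2|\ge1$, and HESC follows. Next, $K_0=6$, which gives
$\gamma_{1w}\ge18/5$ and $\gamma_{2w}\le-18/5$ for all $w$. Hence
transversality holds with $K_1=1$.

For every $\pp$ we have $\chi_2-\chi_1=\chi_1=\log5$ and
$H(\pp)-H(\qq)\le q_1\log2$, with equality when $p_1=p_2$. It follows that $D$
is maximal when $p_1=p_2$ and $\qq$ is proportional to $(\sqrt2,1,1,1)$. For
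this vector the right-hand side of \eqref{eq:condH} is $H(\qq)>\log2$. The
right-hand side of \eqref{eq:condB} is $\log4$. So Corollary~\ref{cor:H} and
Theorem~\ref{thm:B} give
\[
\dimH\Lambda=\frac{\log(3+\sqrt2)}{\log5}=0.922\ldots,\qquad
\dimB\Lambda=\frac{\log20}{\log25}=0.930\ldots\,.
\]

\end{document}
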